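\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tS}{\widetilde S}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

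\begin{document}

\title[ ]{Prym varieties of branched coverings of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Prym variety of a branched covering of a complex abelian variety of dimension at least $2$, assuming that in codimension two the branch divisor has only nodes and cusps. We prove that, apart from Jacobians of coverings of elliptic quotients, its dimension is bounded by a polynomial in the degree of the covering. The bound does not depend on the abelian variety, on its dimension, on the branch divisor or on the monodromy group. No such bound exists once tacnodes are allowed. As the estimate is insensitive to isogenies, it also bounds the number and the orders of the topologically trivial line bundles that acquire first cohomology on the covering.
\end{abstract}

\maketitle

\section{Introduction}

Coverings are one of the main sources of abelian varieties that can be described explicitly. For instance, Bor\'owka and Ortega \cite{BO} obtain the smooth hyperelliptic curves on a general $(1,4)$ polarised surface by pulling back a genus $2$ curve along an isogeny, and then split their Jacobians into Prym varieties of coverings. For a covering of curves the size of the Prym variety is dictated by the Hurwitz formula. It grows linearly with the number of branch points, even when the degree is fixed.

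Much less is known when the base is itself an abelian variety $Y$ of dimension $n\geq 2$. A covering $f:S\ra Y$ of degree $k$ still has a Prym variety $P(S/Y)$, the connected kernel of $\Alb(\tS)\ra Y$, where $\tS$ is a resolution of $S$. However, its dimension depends on the position of the singularities of the branch divisor, and there is no Hurwitz formula for it.

Two vanishing results are available. Debarre \cite{De}, following Lazarsfeld \cite{La}, proved a Lefschetz theorem which gives $P(S/Y)=0$ if $S$ is smooth, $Y$ is simple and $k\leq n$. Nori \cite{No} showed that, for a branch curve with nodes and few cusps, the kernel of the map from the fundamental group of its complement to that of the surface is abelian. Outside these ranges the closest work concerns the plane, where the problem goes back to Zariski \cite{Za}. For cyclic coverings branched along a plane curve with nodes and cusps, Cogolludo-Agust\'in and Libgober \cite{CL} and Kloosterman \cite{Kl} gave bounds that are linear in the degree of the branch curve.

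We show that on an abelian variety the size of the branch divisor plays no role at all. Call a reduced divisor \textit{cuspidal} if in codimension two its only singularities are nodes and ordinary cusps. This is the type of branch divisor that a generic covering has. Put
$$M(k)=2\cdot 10^6\,k^{26}.$$
\vspace{0.1cm}

\textbf{Theorem \ref{thm:main}.} \textit{Let $Y$ be an abelian variety of dimension $n\geq 2$ and let $f:S\ra Y$ be a covering of degree $k$ with cuspidal branch divisor. Then $P(S/Y)$ is isogenous to a product $P_0\times P_1$, where
\begin{itemize}
\item[(a)] $\dim P_0\leq M(k)$;
\item[(b)] $P_1$ is an isogeny factor of a product of Jacobians of curves, each of which covers an elliptic quotient of $Y$ with degree at most $k!$.
\end{itemize}
If no component of the branch divisor is a translate of an abelian subvariety, for instance if $Y$ is simple, then $P_1=0$.}\vspace{0.2cm}

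The branch divisor may be reducible and the monodromy group is arbitrary. The factor $P_1$ can be arbitrarily large. The hypothesis on the singularities is sharp in the following sense: every simple abelian surface has coverings of degree at most $4$, branched along curves with only nodes and tacnodes, whose Prym varieties have unbounded dimension.

Since the bound does not involve the polarisation, it holds simultaneously for the pullbacks of $f$ by all isogenies. This gives an effective form of the theorem of Green--Lazarsfeld \cite{GL} and Simpson \cite{Si} on torsion points in cohomology support loci. Here $\varphi$ is Euler's function.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:twists}.} \textit{Let $f:S\ra Y$ be as above. Assume that $f$ does not factor through a non-trivial isogeny and that no component of the branch divisor is a translate of an abelian subvariety. Then
$$\sum_{\eta\in\Pic^0(Y)}h^1(\tS,f^*\eta)\leq n+M(k),$$
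and every $\eta$ that contributes to the sum has finite order $N$ with $\varphi(N)\leq 2M(k)$.}\vspace{0.2cm}

The proof plays two estimates for the number of cusps against each other. The first comes from the osculating flags of the Albanese map, in the spirit of the Pl\"ucker formulas and of Griffiths and Harris \cite{GH}. If the Prym variety is large, a definite part of the branch divisor is tangent to a web of small degree, so it has few cusps. The second says that a non-zero Prym variety requires many cusps. It uses the Hodge index theorem on the Galois closure and builds on ideas of Nori \cite{No} and Kulikov \cite{Ku}.

Our results stop short of a classification for arbitrary singularities. One would like to know that a large Prym variety always comes from curves, and we do not prove this. Nor is the exponent $26$ expected to be optimal: the examples in Section 2 only show that it cannot be smaller than $2$.

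The paper is organised as follows. Section 2 fixes the notation, reduces the problem to one irreducible representation and gives the examples. In Section 3 we construct the web and bound the number of cusps from above. In Section 4 we bound it from below. The two theorems are deduced in Section 5.

\section{Preliminaries}

We work over $\CC$ and refer to \cite{BL} for abelian varieties. Throughout, $Y$ is an abelian variety of dimension $n\geq 2$. A \textit{covering} is a finite surjective morphism from a normal irreducible variety. By purity it is \'etale outside its branch divisor.

\begin{defn}
A reduced divisor $B\subset Y$ is \textit{cuspidal} if, outside a subset of codimension $3$ in $Y$, it is given in suitable local analytic coordinates by $x=0$, by $xy=0$ or by $x^2=y^3$.
\end{defn}

If $n=2$, put $T=Y$. Otherwise let $T\subset Y$ be the intersection of $n-2$ general members of a fixed very ample linear system. All products of divisor classes on $Y$ are computed on the surface $T$. For real classes we write $D\geq D'$ if $(D-D')\cdot M\geq 0$ for every nef class $M$ on $Y$. Effective divisors on $Y$ are nef.

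If $L,M,B$ are nef and $B^2>0$, the Hodge index theorem on $T$ gives
\begin{equation}\label{eq:hodge}
(L\cdot M)\,B^2\leq 2\,(L\cdot B)(M\cdot B).
\end{equation}
An effective divisor is the pullback of an ample divisor from a quotient of $Y$. Hence a non-zero effective $B$ has $B^2=0$ if and only if it is a sum of translates of one abelian subvariety of codimension $1$.

For a component $C$ of a cuspidal divisor, the curve $C\cap T$ is irreducible and has only nodes and cusps. We denote their numbers by $\nu(C)$ and $c(C)$.

\begin{lem}\label{lem:adj}
We have $2\nu(C)+2c(C)\leq C^2$.
\end{lem}
\begin{proof}
By adjunction, $C^2-2\nu(C)-2c(C)$ is the degree of the canonical class of the normalisation of $C$ on the preimage of $T$. This class is effective, since a general invariant $(n-1)$-form on $Y$ pulls back to a non-zero form.
\end{proof}

We will use the following theorem of Kawamata \cite[Theorem 13]{Ka}. If $p:Y_0\ra Y$ is a covering, then $Y_0$ has an \'etale covering of the form $A'\times Z$, where $A'$ is isogenous to an abelian subvariety $A\subset Y$ and $Z$ is a covering of $Y/A$ of general type, with $\dim Z=\kappa(Y_0)$. In particular, $A=Y$ only if $p$ is \'etale, and $p$ maps the general fibre of the Iitaka fibration to a translate of $A$.

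\begin{lem}\label{lem:etale}
Let $p:Y_0\ra Y$ be a covering that is not \'etale. Then there is an abelian subvariety $A\neq Y$ such that, if $p$ is \'etale at every point of a complete irreducible curve $\Gamma\subset Y_0$, then $p(\Gamma)$ lies in a translate of $A$.
\end{lem}
\begin{proof}
Take $A$ as above. Resolve $Y_0$ without changing the \'etale locus. The pullback of an invariant $n$-form has a divisor $K$ that is disjoint from the \'etale locus. Small translations of $Y$ lift to a neighbourhood of $\Gamma$, and they move $\Gamma$ in a family of complete curves that are disjoint from $K$ and sweep out an open set. Sections of $mK$ are rational functions with poles on $K$, so they are constant on these curves. Hence a general member of the family lies in a general fibre of the Iitaka fibration. Its image is a translate of $p(\Gamma)$.
\end{proof}

\subsection{Irreducible constituents}\label{sec:setup}
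Let $f:S\ra Y$ be a covering of degree $k\geq 2$ with cuspidal branch divisor. Let $V$ be a non-trivial irreducible constituent of the permutation representation $\CC^k$ of its monodromy group. Denote by $G$ the image of the monodromy group in $GL(V)$, by $\pi:X\ra Y$ the corresponding Galois covering, and by $B$ the branch divisor of $\pi$. It is part of the branch divisor of $f$, so it is cuspidal.

The coordinates of $\CC^k$ restrict to a $G$-orbit $\Lambda\subset V^*$ with at most $k$ elements. It spans $V^*$, so $G$ acts faithfully on $\Lambda$. With $\tX$ an equivariant resolution of $X$, put
$$\cE=(\pi_*\cO_X\otimes V)^G,\qquad W=(H^0(\tX,\Omega^1)\otimes V)^G,\qquad r=\dim W.$$
The space of holomorphic $1$-forms on $\tS$ is the direct sum of the forms from $Y$ and of the spaces $W$ for the various constituents $V$. Our task is therefore to bound $r$.

An element $\omega\in W$ is an equivariant linear map $a\mapsto\omega_a$ from $V^*$ to $H^0(\tX,\Omega^1)$. It is injective if $\omega\neq 0$, because $V$ is irreducible.

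Each component $R$ of $\pi^{-1}(B)$ has a cyclic inertia group of some order $e>1$. We call the element $\sigma$ that acts on the normal direction by $\exp(2\pi i/e)$ the \textit{generator} of $R$. The generator of $gR$ is $g\sigma g^{-1}$. Since $\sigma$ fixes $R$ pointwise,
\begin{equation}\label{eq:vanish}
\omega_{(\sigma-1)a}\ \text{ restricts to zero on } R\ \text{ for all } a\in V^*.
\end{equation}

\subsection{Motivating examples}
The following examples explain the shape of Theorem \ref{thm:main}.

\begin{exa}
Let $Y\ra E$ be an elliptic quotient with connected fibres and let $\Gamma\ra E$ be a double covering with $2m$ branch points. Then $Y\times_E\Gamma$ is a double covering of $Y$ with smooth branch divisor, and its Prym variety has dimension $m$. This accounts for the factor $P_1$.
\end{exa}

For the next two examples, let $Y$ be a simple abelian surface and let $S_0\ra\PP^2$ be a covering with branch curve $B_0$. Compose a finite morphism $Y\ra\PP^2$ with a general projective transformation. By Kleiman's transversality theorem, the preimage of $B_0$ has the same types of singularities as $B_0$. The normalisation $S$ of a component of $S_0\times_{\PP^2}Y$ is a covering of $Y$, of degree at most that of $S_0$, and $\dim P(S/Y)\geq q(S_0)-2$.

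\begin{exa}
Let $H$ be a hyperelliptic curve of genus $g$. The covering $\Sym^2H\ra\Sym^2\PP^1=\PP^2$ has degree $4$ and irregularity $g$. It is branched along a conic and $2g+2$ of its tangent lines, a curve with only nodes and tacnodes. So no bound in terms of $k$ holds when tacnodes are allowed.
\end{exa}

\begin{exa}
Let $H$ be a general plane curve of degree $k$ and let $S_0$ be the surface of pairs formed by a point of $H$ and a line through it. It covers the dual plane with degree $k$ and is branched along the dual curve, which has only nodes and cusps. Since $q(S_0)=\binom{k-1}{2}$, any bound must be at least quadratic in $k$.
\end{exa}

\section{A web tangent to the branch divisor}

We keep the notation of Section \ref{sec:setup} and assume that $B^2>0$. Put $\lambda=k^3$ and $\deg D=(D\cdot B)/B^2$.

Fix a very general plane $\Pi\subset\Lie(Y)$; for $n=2$ it is all of $\Lie(Y)$. It is not tangent to any proper abelian subvariety, so the leaves of the linear foliation defined by $\Pi$ are Zariski dense. It is also transversal, at general points, to every component of $B$ and to every component of the locus of cusps. All derivatives in this section are taken along the leaves.

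Choose a basis $\omega_1,\ldots,\omega_r$ of $W$. Locally on $Y\setminus B$, after choosing a sheet of $X$, we can write $\omega_i=du_i$ with $u_i$ a $V$-valued function. For $j\geq 1$, let $\cW_j\subset W\otimes\cO_Y$ be the saturated subsheaf of those $w=\sum a_i\omega_i$ for which
\begin{equation}\label{eq:jets}
\sum_i a_i\,\partial^Iu_i=0\quad\text{for all multi-indices with } 1\leq |I|<j.
\end{equation}
These conditions are algebraic and do not depend on the sheet. The derivatives of order exactly $j$ define the \textit{symbol} of $w$. Over $Y\setminus B$ it is an injective map
$$s_j:\cW_j/\cW_{j+1}\ra\Sym^j\Pi^*\otimes\cE .$$
Let $\cG_j$ be the saturation of its image in $\Sym^j\Pi^*\otimes\cE$, and put
$$m_j=\operatorname{rk}\cG_j,\qquad E_j=-c_1(\cG_j).$$

\begin{lem}\label{lem:contr}
Contraction $\iota_v$ with a vector $v\in\Pi$ maps $\cG_{j+1}$ to $\cG_j$. Moreover $\sum_j m_j=r$.
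\end{lem}
\begin{proof}
Let $w=\sum a_i\omega_i$ be a section of $\cW_{j+1}$. Differentiating \eqref{eq:jets} shows that $\partial_vw=\sum(\partial_va_i)\omega_i$ lies in $\cW_j$ and that its symbol is $-\iota_vs_{j+1}(w)$. This proves the first claim.

The sheaves $\cW_j$ stabilise to a subsheaf that is stable under all $\partial_v$. As the leaves are Zariski dense, it has the form $W_\infty\otimes\cO_Y$. Let $\omega=du$ be in $W_\infty$, so that $u$ is constant along the leaves. Take $v\in\Pi$ transversal to $B$ at a general point. There $X$ has local coordinates $(z,t_2,\ldots,t_n)$, where $z^e$ is an equation of $B$ and $\partial_vt_i=0$. Then $u$ does not depend on $z$, so $\omega_{(\sigma-1)a}=0$ for the generator $\sigma$ and all $a$. Hence $\omega=0$.
\end{proof}

In particular, $m_j>0$ exactly for $1\leq j\leq N$, for some $N\leq r$. The next lemma says that the sheaves $\cG_j$ are very negative.

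\begin{lem}\label{lem:slope}
We have $E_j\geq \frac{m_j}{k^2}B$.
\end{lem}
\begin{proof}
Let $D$ be the intersection of $T$ with a general member of a very ample linear system on $Y$. Then $\pi^{-1}(D)$ is smooth and irreducible. Let $\cF$ be the maximal destabilising subbundle of $\cE|_D$. A local section $\phi$ of $\cF$ is an equivariant $V$-valued function on $\pi^{-1}(D)$. Write $\phi_a$ for its pairing with $a\in V^*$, and consider
$$\prod_{a,b\in\Lambda,\ a\neq b}(\phi_a-\phi_b).$$
This is a function on $D$, homogeneous in $\phi$ of some degree $\kappa\leq k^2$. It is non-zero for $\phi\neq 0$, because the values of $\phi$ span $V$. It vanishes on $D\cap B$, because each generator moves some element of $\Lambda$. So there is a non-zero map $\Sym^\kappa\cF\ra\cO_D(-B)$.

Symmetric powers of semistable bundles are semistable, hence the slope of $\cF$ is at most $-(B\cdot D)/k^2$. Since $\cG_j|_D$ is a subsheaf of $(\cE|_D)^{\oplus(j+1)}$, we get $E_j\cdot D\geq m_j(B\cdot D)/k^2$. The claim follows by continuity.
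\end{proof}

This negativity must be compensated by poles of the symbol. Let $B_j$ be the union of the components $C=\{x=0\}$ of $B$ such that the fibre of $\cG_j$ at a general point of $C$ contains a non-zero element of the form $(dx|_\Pi)^j\otimes\epsilon$. Lemma \ref{lem:contr} shows that $B_{j+1}\subset B_j$.

\begin{prop}\label{prop:wronski}
For every $t\geq 1$ we have $\sum_{j\leq t}E_j\leq k\sum_{j\leq t}B_j$.
\end{prop}
\begin{proof}
Near a general point of a component $C$ of $B$, take coordinates $(x,y)$ along the leaves with $C=\{x=0\}$. The primitives $u_i$ can be chosen equivariant under the inertia group. In an eigenbasis of $V$, each of their components has the form $u_i=x^\theta\phi_i$, with $0\leq\theta<1$ and $\phi_i$ holomorphic. The $\phi_i$ are the corresponding components in a local basis of $\cE$.

Let $w=\sum a_i\omega_i$ be a local section of $\cW_j$ and put $\psi=\sum a_i\phi_i$. Apply the Leibniz rule to $\phi_i=x^{-\theta}u_i$. By \eqref{eq:jets}, for $1\leq |I|\leq j$ we get
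$$\sum_ia_i\,\partial^I\phi_i=x^{-\theta}\sum_ia_i\,\partial^Iu_i+x^\theta\,\partial^I(x^{-\theta})\,\psi .$$
The left hand side is holomorphic. The first term on the right vanishes for $|I|<j$ and is a component of $s_j(w)$ for $|I|=j$. The second term vanishes unless $\theta\neq 0$ and $\partial^I$ is a power of $\partial_x$.

If $\theta\neq 0$, the case $\partial^I=\partial_x^{j-1}$ shows that $x^{1-j}\psi$ is holomorphic; this is trivial for $j=1$. Hence $s_j(w)$ has at most a simple pole along $C$, with residue of the form $dx^j\otimes\epsilon$.

It follows that $s_j$ has no pole along $C$ unless $C\subset B_j$, and that its residue has rank at most $\dim V\leq k$. Taking determinants,
$$c_1(\cW_j/\cW_{j+1})\leq -E_j+kB_j.$$
The sum of the left hand sides over $j\leq t$ is $c_1(\cW_1/\cW_{t+1})$. This class is effective, as $\cW_1$ is a trivial bundle.
\end{proof}

Together with Lemma \ref{lem:slope}, this gives
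\begin{equation}\label{eq:main}
\Big(\sum_{j\leq t}m_j\Big)B\leq\lambda\sum_{j\leq t}B_j,\qquad\text{and in particular}\qquad\sum_{j\leq t}m_j\leq\lambda t.
\end{equation}

\begin{lem}\label{lem:mono}
If $j\geq 2\lambda$, then $\iota_v:\cG_{j+1}\ra\cG_j$ is injective for general $v\in\Pi$. If $j\geq4\lambda$, then $m_j\leq 2\lambda$.
\end{lem}
\begin{proof}
Suppose that $\iota_v$ has a kernel for every $v$. Then for every $\xi\in\Pi^*$ the generic fibre of $\cG_{j+1}$ contains an element $\xi^{j+1}\otimes\epsilon_\xi$ with $\epsilon_\xi\neq0$. By contraction, $\cG_i$ contains $\xi^i\otimes\epsilon_\xi$ for $i\leq j+1$. Any $i+1$ of these with pairwise non-proportional $\xi$ are independent, so $m_i\geq i+1$. Now \eqref{eq:main} gives $(j+1)(j+4)/2\leq\lambda(j+1)$, hence $j<2\lambda$.

Thus $m_j$ is non-increasing for $j\geq2\lambda$. Then \eqref{eq:main} gives $(j-2\lambda+1)m_j\leq\lambda j$, which implies the second claim.
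\end{proof}

Suppose now that $j\geq 2\lambda$ and $m_j=m_{j+1}=m>0$. The determinant of $\iota_v:\cG_{j+1}\ra\cG_j$ is a non-zero section
$$Q_j\in H^0(Y,\Sym^m\Pi^*\otimes L_j),\qquad c_1(L_j)=E_{j+1}-E_j.$$
It defines a web on the leaves. If $C\subset B_{j+1}$ and $v\in\Pi$ is tangent to $C$ at a general point, then $\iota_v$ kills $dx^{j+1}\otimes\epsilon$, so $Q_j(v)=0$ at that point. We say that $C$ is \textit{tangent} to $Q_j$.

\begin{lem}\label{lem:web}
Let $m\geq1$ and let $Q\in H^0(Y,\Sym^m\Pi^*\otimes L)$ be non-zero. Then $L$ is nef, and every component $C$ of $B$ that is tangent to $Q$ satisfies $c(C)\leq 2m\,L\cdot C$.
\end{lem}
\begin{proof}
The coefficients of $Q$ are sections of $L$, so $L$ is nef. View $Q$ as a divisor on $\PP(\Pi)\times Y$. The lift of $C$ by its tangent directions lies in an irreducible component of this divisor. That component is given by a section $Q'$ of $\Sym^{m'}\Pi^*\otimes L'$, with $m'\leq m$ and $L-L'$ effective or zero.

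If $m'=0$, then $L'=\cO(C)$ and the claim follows from Lemma \ref{lem:adj}.

If $m'\geq 2$, let $\Delta\in|(2m'-2)L'|$ be the discriminant of $Q'$. If $m'=1$, let $\Delta\in |L'|$ be the divisor of a coefficient of $Q'$ that does not vanish on $C$. Outside $\Delta$, the form $Q'$ is locally a product of nowhere vanishing $1$-forms on the leaves, so its integral curves have smooth branches. The leaf through a general cusp of $C$ meets $C$ in a cuspidal integral curve. Hence the cusps of $C$ lie on $\Delta$.

If $C\not\subset\Delta$, this gives $c(C)\leq\Delta\cdot C$. If $C\subset\Delta$, then $c(C)\leq C^2\leq\Delta\cdot C$ by Lemma \ref{lem:adj}. In both cases $\Delta\cdot C\leq 2m\,L\cdot C$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:upper}
Assume that $B^2>0$ and $r\geq 2k^3$. Then there is a union $B'$ of components of $B$ such that $B'\geq\frac{1}{2k^3}B$ and
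$$c(C)\leq\frac{512\,k^{10}}{r}\,B\cdot C\quad\text{for every component $C$ of $B'$}.$$
\end{thm}
\begin{proof}
Let $t=\lfloor r/2\lambda\rfloor\geq 1$ and $B'=B_t$. The divisors $B_j$ decrease and $N\leq r$, so \eqref{eq:main} gives
$$rB\leq\lambda tB+\lambda NB'\leq\tfrac r2B+\lambda rB'.$$
Hence $B'\geq B/2\lambda$. In particular $B'\neq 0$, so $m_j\geq1$ for $j\leq t$.

Let $\gamma$ be the maximum of $c(C)/(B\cdot C)$ over the components $C$ of $B'$. Then $\gamma\leq1$ by Lemma \ref{lem:adj}. We claim that $\gamma t\leq128k\lambda^2$. This is clear if $t<12\lambda$, so assume that $t\geq12\lambda$.

By Lemma \ref{lem:mono}, the integers in $[4\lambda,t]$ split into at most $2\lambda$ intervals on which $m_j$ is constant and at most $2\lambda$. Let $l_1,l_2,\ldots$ be their cardinalities. If $j$ and $j+1$ lie in one interval, then every component of $B'$ is tangent to $Q_j$. Lemma \ref{lem:web} and \eqref{eq:hodge} give $\gamma\leq4m_j\deg L_j$, so
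$$\deg E_{j+1}-\deg E_j\geq\frac{\gamma}{8\lambda}.$$
All $\deg E_j$ are non-negative and $\sum(l_i-1)\geq t-6\lambda\geq t/2$. By Proposition \ref{prop:wronski} and the Cauchy--Schwarz inequality,
$$kt\geq\sum_{j\leq t}\deg E_j\geq\frac{\gamma}{16\lambda}\sum_i(l_i-1)^2\geq\frac{\gamma\,t^2}{128\lambda^2}.$$
This proves the claim. Finally $r\leq4\lambda t$, so $\gamma r\leq512k\lambda^3$.
\end{proof}

\section{Inertia curves on the Galois closure}

In this section we prove an estimate in the opposite direction.

\begin{thm}\label{thm:lower}
Assume that $B^2>0$ and $W\neq0$. Let $B'$ be a union of components of $B$ with $B'\geq\frac1{2k^3}B$, and suppose that $c(C)\leq\gamma\,B\cdot C$ for every component $C$ of $B'$. Then
$$\gamma\geq\frac{1}{2060\,k^{15}}.$$
\end{thm}

The idea is that, when cusps are rare, the curves fixed by the generators are almost isotropic and almost proportional. This is incompatible with the positivity of $B'$.

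\subsection{A Euclidean space of classes}
Fix $0\neq\omega\in W$. As $T$ is general, $\pi^{-1}(T)$ is normal and irreducible, and the finitely many non-zero forms $\omega_a$ used below restrict to non-zero forms on it.

Let $\widehat T\ra T$ be obtained by blowing up three times over each cusp of $B\cap T$, so that the total transform has normal crossings. The strict transform $\widehat C$ of $C\cap T$ has self-intersection $C^2-6c(C)$. Let $\widehat X$ be the normalisation of $\widehat T$ in $\pi^{-1}(T)$. It has cyclic quotient singularities, and the stabilisers in $G$ of its points are abelian.

We pull back divisors on $\widehat X$ to a resolution and regard them as real classes of type $(1,1)$. All intersection numbers on this resolution are divided by $|G|\,B^2$. Let $h$ be the pullback of $B$, so that $h^2=1$, and call $x\cdot h$ the degree of $x$. This extends the degree used in Section 3. By the Hodge index theorem, the classes of degree $1$ form a Euclidean affine space, with
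$$\|x-y\|^2=-(x-y)^2.$$

For a non-zero holomorphic $1$-form $\beta$, let $\eta(\beta)$ be the multiple of the class of $i\beta\wedge\overline\beta$ that has degree $1$. It has square zero. It is orthogonal to every curve on which $\beta$ restricts to zero, and in particular to the rational curves of the resolution.

Let $R_i$, $i\in I$, be the components of the preimage in $\widehat X$ of the curves $\widehat C$ with $C\subset B'$. Denote by $\sigma_i$ and $e_i$ the generator of $R_i$ and its order. If $\sigma_i$ and $\sigma_j$ do not commute, then $R_i$ and $R_j$ are disjoint.

\begin{lem}\label{lem:self}
For any $J\subset I$, the divisor $D=\sum_{i\in J}e_iR_i$ satisfies $D^2\geq-4\gamma\deg D$.
\end{lem}
\begin{proof}
Distinct curves meet non-negatively, so we may assume that all the $R_i$ with $i\in J$ lie over one curve $\widehat C$. Let $D_0$ be the pullback of $\widehat C$ and let $\mu$ be the proportion of its components that belong to $J$. For this proof we use ordinary intersection numbers. We have $D\cdot D_0=\mu|G|\widehat C^2$.

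The preimage of a branch of $\widehat C$ is locally irreducible, so $D$ meets $D_0-D$ only over the nodes of $\widehat C$. At a point over a node, with stabiliser $H$, the two branches of $D_0$ have intersection number $|H|$. Over each of the $2\nu(C)$ branches at the nodes there are $|G|/|H|$ branches of $D_0$, and a proportion $\mu$ of them lies in $D$. Hence $D\cdot(D_0-D)\leq2\nu(C)\mu|G|$. By Lemma \ref{lem:adj},
$$D^2\geq\mu|G|\big(C^2-6c(C)-2\nu(C)\big)\geq-4\mu|G|\,c(C).$$
It remains to divide by $|G|B^2$ and to use $\deg D=\mu(B\cdot C)/B^2$.
\end{proof}

For $\fq=(a,b,a',b')\in\Lambda^4$, let $D_\fq$ be the sum of the $e_iR_i$ with $\sigma_ia=b$ and $\sigma_ia'=b'$. We first discard the quadruples that occur too rarely. Put $\delta=1/(8k^7)$.

If $0<\deg D_\fq<\delta$, remove from $I$ all components of all the divisors $gD_\fq=D_{g\fq}$, and repeat with the smaller set $I$. Each orbit of quadruples is used at most once, so the total degree removed is less than $k^4\delta=1/(8k^3)$. The remaining set, still denoted by $I$, is $G$-stable. It therefore consists of all the $R_i$ over some union $B''$ of components of $B'$. By \eqref{eq:hodge},
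\begin{equation}\label{eq:pos}
B''\geq\Big(\frac1{2k^3}-\frac{2}{8k^3}\Big)B=\frac{1}{4k^3}B.
\end{equation}

Now every non-zero $D_\fq$ has degree at least $\delta$. Put $x_\fq=D_\fq/\deg D_\fq$ and $\rho^2=4\gamma/\delta=32k^7\gamma$. Lemma \ref{lem:self} gives $x_\fq^2\geq-\rho^2$. Consequently, if a non-zero form $\beta$ restricts to zero on all components of $D_\fq\neq 0$, then
\begin{equation}\label{eq:close}
\|x_\fq-\eta(\beta)\|^2=-x_\fq^2,\qquad\text{so}\qquad x_\fq^2\leq0\quad\text{and}\quad\|x_\fq-\eta(\beta)\|\leq\rho.
\end{equation}

\subsection{Clusters}
A \textit{pair of $\sigma_i$} is a pair $\fp=(a,\sigma_ia)$ with $a\in\Lambda$ and $\sigma_ia\neq a$. For such a pair $\fp=(a,b)$, put
$$D_\fp=D_{(a,b,a,b)},\qquad x_\fp=x_{(a,b,a,b)},\qquad\eta_\fp=\eta(\omega_{b-a}).$$
By \eqref{eq:vanish} and \eqref{eq:close}, $\|x_\fq-\eta_\fp\|\leq\rho$ whenever $D_\fq\neq0$ and $\fp$ is one of the two halves of $\fq$.

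Fix a $G$-invariant Hermitian product on $V^*$. We say that $\sigma_i$ and $\sigma_j$ are \textit{linked} if $(\sigma_i-1)(\sigma_j-1)\neq0$ on $V^*$. This means that the images of $\sigma_i-1$ and $\sigma_j-1$ are not orthogonal. So the relation is symmetric, every generator is linked to itself, and generators that are not linked commute.

\begin{lem}\label{lem:linked}
If $\fp$ and $\fp'$ are pairs of linked generators, then $\|\eta_\fp-\eta_{\fp'}\|\leq8\rho$.
\end{lem}
\begin{proof}
Two pairs of the same generator are the halves of a quadruple $\fq$ with $D_\fq\neq0$, so their classes $\eta$ are at distance at most $2\rho$. It is therefore enough to find, for linked generators $\sigma$ and $\tau$, one pair of each at distance at most $4\rho$.

If $\sigma$ and $\tau$ do not commute, choose $a\in\Lambda$ with $\sigma\tau a\neq\tau\sigma a$. If they commute, choose $a\in\Lambda$ with $(\sigma-1)(\tau-1)a\neq0$. Put
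$$\fq=(a,\sigma a,\tau a,\sigma\tau a),\qquad\fq'=(a,\tau a,\sigma a,\tau\sigma a).$$
Both $D_\fq$ and $D_{\fq'}$ are non-zero. In either case $\sigma$ moves $a$ or $\tau a$, so one half of $\fq$ is a pair of $\sigma$. Likewise one half of $\fq'$ is a pair of $\tau$. It remains to show that $\|x_\fq-x_{\fq'}\|\leq2\rho$. Let $R_i\subset D_\fq$ and $R_j\subset D_{\fq'}$.

In the first case $\sigma_i\sigma_ja=\sigma\tau a$ and $\sigma_j\sigma_ia=\tau\sigma a$ are different. Thus $D_\fq$ and $D_{\fq'}$ are disjoint, and
$$\|x_\fq-x_{\fq'}\|^2=-x_\fq^2-x_{\fq'}^2\leq2\rho^2.$$

In the second case put $b=(\sigma-1)(\tau-1)a$. Then
$$b=(\sigma_i-1)(\tau-1)a=(\sigma_j-1)(\sigma-1)a.$$
By \eqref{eq:vanish}, the non-zero form $\omega_b$ restricts to zero on both $D_\fq$ and $D_{\fq'}$. By \eqref{eq:close}, both $x_\fq$ and $x_{\fq'}$ are within distance $\rho$ of $\eta(\omega_b)$.
\end{proof}

Join two pairs by an edge if they are pairs of linked generators, and call a connected component of this graph a \textit{cluster}. All pairs of $\sigma_i$ lie in one cluster, and we say that $i$ belongs to it. The graph has at most $k^2-k$ vertices, so Lemma \ref{lem:linked} gives
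\begin{equation}\label{eq:diam}
\|x_\fp-x_{\fp'}\|\leq8k^2\rho\quad\text{for $\fp,\fp'$ in one cluster.}
\end{equation}

Each cluster determines the non-zero subspace $\sum_i(\sigma_i-1)V^*$, where $i$ runs over the indices that belong to it. These subspaces are mutually orthogonal and are permuted by $G$. Since $V$ is irreducible, $G$ acts transitively on the clusters. Fix a cluster $\cK$ and let $G_0\subset G$ be its stabiliser.

\begin{lem}\label{lem:stab}
The covering $Y_0=X/G_0\ra Y$ is \'etale.
\end{lem}
\begin{proof}
Let $i$ belong to $\cK$ and let $x$ be a point of the image of $R_i$ in $X$. We claim that its stabiliser $G_x$ lies in $G_0$.

An element that commutes with $\sigma_i$ permutes the pairs of $\sigma_i$, so it lies in $G_0$. Over a smooth point or a node of $B\cap T$, the group $G_x$ is abelian and contains $\sigma_i$, and the claim follows. Over a cusp, $G_x$ is generated by generators $\sigma_j$ of curves lying over the same component of $B''$, so $j\in I$. Either $\sigma_j$ commutes with $\sigma_i$, or it is linked to $\sigma_i$. In the latter case $j$ belongs to $\cK$, and $\sigma_j\in G_0$ because it permutes its own pairs. This proves the claim.

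Hence $Y_0\ra Y$ is \'etale along the image of $R_i$. As all clusters are conjugate, every curve $C\cap T$ with $C\subset B''$ is the image of such an $R_i$.

Suppose that $Y_0\ra Y$ is not \'etale. By Lemma \ref{lem:etale}, each of these curves lies in a translate of one abelian subvariety $A\neq Y$. Since $T$ is a general complete intersection, so does each $C$. Then $B''$ is a sum of translates of $A$ and $(B'')^2=0$, which contradicts \eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\bar x$ be the multiple of $\sum_{\fp\in\cK}D_\fp$ that has degree $1$. We estimate $\bar x^2$ in two ways.

The class $\bar x$ is a convex combination of the $x_\fp$ with $\fp\in\cK$. By \eqref{eq:close} and \eqref{eq:diam},
$$2\,x_\fp\cdot x_{\fp'}=x_\fp^2+x_{\fp'}^2+\|x_\fp-x_{\fp'}\|^2\leq64k^4\rho^2.$$
Therefore
\begin{equation}\label{eq:up}
\bar x^2\leq32k^4\rho^2=1024\,k^{11}\gamma.
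\end{equation}

On the other hand, $\sum_{\fp\in\cK}D_\fp=\sum_il_ie_iR_i$, where $i$ belongs to $\cK$ and $l_i\in[2,k]$ is the number of elements of $\Lambda$ moved by $\sigma_i$. So $\bar x=\sum w_ie_iR_i$ with $0\leq w_i\leq k/\delta=8k^8$. This divisor is $G_0$-invariant. By Lemma \ref{lem:stab} and Bertini's theorem, it is the pullback of the strict transform of a $\QQ$-divisor $\sum w_{C_0}C_0$, restricted to the preimage of $T$. Here the $C_0$ are the components of the preimage of $B''$ in $Y_0$.

Since $Y_0$ is an abelian variety isogenous to $Y$, this $\QQ$-divisor is numerically the pullback of a class $\xi$ on $Y$. Averaging over $G$ shows that
$$\xi=\frac{B^\sharp}{\deg B^\sharp},\qquad B^\sharp=\sum_{C\subset B''}l_C\,C,$$
where $l_C$ is the common value of the $l_i$ over $C$. By \eqref{eq:pos} we have $\frac{1}{2k^3}B\leq B^\sharp\leq kB$, so $\xi^2\geq B^2/(2k^4)$.

Passing to the strict transform lowers the self-intersection by $6w_{C_0}^2$ for each cusp of $C_0$. As $C_0$ is \'etale over its image, it has at most $\gamma$ times as many cusps as its intersection number with the pullback of $B$. Since $\deg\bar x=1$, the total loss in our normalisation is at most $6\gamma\max w_i$. Thus
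\begin{equation}\label{eq:down}
\bar x^2\geq\frac{1}{2k^4}-48\,k^8\gamma.
\end{equation}
As $k\geq2$, the inequalities \eqref{eq:up} and \eqref{eq:down} give $1/(2k^4)\leq1030\,k^{11}\gamma$.
\end{proof}

\section{Decomposition of the Prym variety}

Putting the two estimates together bounds the contribution of each constituent.

\begin{prop}\label{prop:bound}
In the notation of Section \ref{sec:setup}, if $B^2>0$ then $r\leq2\cdot10^6\,k^{25}$.
\end{prop}
\begin{proof}
We may assume that $r\geq2k^3$. By Theorem \ref{thm:upper}, the hypotheses of Theorem \ref{thm:lower} hold with $\gamma=512k^{10}/r$. Hence $r\leq512\cdot2060\,k^{25}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be an abelian variety of dimension $n\geq 2$ and let $f:S\ra Y$ be a covering of degree $k$ with cuspidal branch divisor. Then $P(S/Y)$ is isogenous to a product $P_0\times P_1$, where
\begin{itemize}
\item[(a)] $\dim P_0\leq M(k)$;
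\item[(b)] $P_1$ is an isogeny factor of a product of Jacobians of curves, each of which covers an elliptic quotient of $Y$ with degree at most $k!$.
\end{itemize}
If no component of the branch divisor is a translate of an abelian subvariety, then $P_1=0$.
\end{thm}
\begin{proof}
The permutation representation contains the trivial one exactly once, and this summand accounts for $H^1(Y)$. Sort the other constituents $V$ into three types according to the divisor $B$ of Section \ref{sec:setup}: either $B=0$, or $B^2>0$, or $B\neq0$ and $B^2=0$. The type depends only on the kernel of $V$. So this decomposition of the permutation representation is defined over $\QQ$, and it splits $P(S/Y)$ into three factors up to isogeny.

If $B=0$, then $X$ is an abelian variety on which $G$ acts by translations, so $W=0$. The first factor is therefore trivial.

Let $P_0$ be the second factor. There are fewer than $k$ constituents, so Proposition \ref{prop:bound} gives $\dim P_0\leq M(k)$.

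Let $P_1$ be the third factor. For a constituent of this type, $B$ is a sum of translates of an abelian subvariety $A$ of codimension $1$. In particular, no such constituent exists under the last hypothesis of the theorem. Let $\tX\ra\Gamma\ra Y/A$ be the Stein factorisation. The curve $\Gamma$ covers $Y/A$ with degree at most $|G|\leq k!$.

A general fibre $F$ of $\tX\ra\Gamma$ is \'etale over a translate of $A$, so $H^1(Y,\QQ)$ surjects onto $H^1(F,\QQ)$. The kernel of $H^1(\tX,\QQ)\ra H^1(F,\QQ)$ is $H^1(\Gamma,\QQ)$. Hence $H^1(\tX,\QQ)$ is the sum of $H^1(\Gamma,\QQ)$ and $H^1(Y,\QQ)$. As $G$ acts trivially on the second summand, the contribution of $V$ comes from $\Gamma$. This proves (b).
\end{proof}

The bound in Theorem \ref{thm:main} depends on $k$ alone, and $k$ does not change when we pull back by an isogeny. We exploit this together with the following result of Green--Lazarsfeld \cite{GL} and Simpson \cite{Si}. For a smooth projective variety $Z$, the set of $\eta\in\Pic^0(Z)$ with $H^1(Z,\eta)\neq0$ is a finite union of translates of abelian subvarieties by torsion points.

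\begin{thm}\label{thm:twists}
Let $f:S\ra Y$ be as in Theorem \ref{thm:main}. Assume that $f$ does not factor through a non-trivial isogeny and that no component of the branch divisor is a translate of an abelian subvariety. Then
$$\sum_{\eta\in\Pic^0(Y)}h^1(\tS,f^*\eta)\leq n+M(k),$$
and every $\eta$ that contributes to the sum has finite order $N$ with $\varphi(N)\leq 2M(k)$.
\end{thm}
\begin{proof}
The first assumption means that $\pi_1(\tS)\ra\pi_1(Y)$ is surjective. So the pullback $S_m$ of $S$ by multiplication by $m$ is irreducible. It is again a covering of $Y$ of degree $k$. Its branch divisor is cuspidal and contains no translate of an abelian subvariety of codimension $1$. By Theorem \ref{thm:main},
$$\sum_{\eta\in\Pic^0(Y)[m]}h^1(\tS,f^*\eta)=n+\dim P(S_m/Y)\leq n+M(k)$$
for every $m$.

Thus the set $\Sigma$ of those $\eta\in\Pic^0(Y)$ with $H^1(\tS,f^*\eta)\neq0$ contains only finitely many torsion points. By the result quoted above, $\Sigma$ is a finite union of torsion translates of abelian subvarieties. Hence it is a finite set of torsion points, and the inequality follows. Since $\eta=0$ contributes at least $n$, the set $\Sigma$ has at most $M(k)$ non-zero elements.

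Let $\eta\in\Sigma$ have order $N>1$ and let $\chi$ be the corresponding character of $\pi_1(\tS)$. By Hodge theory,
$$\dim H^1(\tS,\CC_\chi)=h^1(\tS,f^*\eta)+h^1(\tS,f^*\eta^{-1}).$$
The left hand side does not change when $\chi$ is replaced by a Galois conjugate $\chi^j$, with $j$ prime to $N$. So for each such $j$, at least one of $\eta^j$ and $\eta^{-j}$ lies in $\Sigma$. This gives $\varphi(N)\leq2M(k)$.
\end{proof}

\begin{rem}
For a simple abelian variety, Theorem \ref{thm:main} complements \cite{De}. The Prym variety of a smooth covering vanishes as long as $k\leq n$. For larger $k$ it need not vanish, but if the branch divisor is cuspidal its dimension stays below a bound that depends only on $k$.
\end{rem}

\end{document}
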